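\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{hyp}{Hypothesis}
\newtheorem*{hist*}{History}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Uniqueness with exponential nonlinearity in convex domains]
{Uniqueness of positive solutions with exponential nonlinearity
in symmetric convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^2$ be a bounded convex domain with at least two axes of symmetry, for instance a rectangle, an ellipse or a regular polygon. For $p\geq1$ and $0<q\leq1$ we prove that the Dirichlet problem for $-\Delta u=\lambda u^pe^{u^q}$ has at most one positive solution for every $\lambda>0$, and that this solution is nondegenerate with Morse index one. This is a case of a theorem for a class of nonlinearities without scale invariance, which also contains $\lambda u+u^r$ for $1<r\leq2$. The proof uses the $P$-function and the direction of the gradient as coordinates, a rearrangement in the angle, and a comparison with radial solutions in annuli.
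\end{abstract}
\maketitle

\section{Introduction}
Let $\Om\subset\R^2$ be a bounded convex domain, with first Dirichlet eigenvalue $\lambda_1$, and let $\lambda>0$. We study the solutions $u\in C^2(\Om)\cap C(\overline\Om)$ of
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=\lambda f(u),\quad u>0&\mbox{in }\Om,\\
u=0&\mbox{on }\partial\Om.
\end{array}\right.
\end{equation}
We call $\Om$ \emph{symmetric} if it has at least two axes of symmetry. The axes need not be orthogonal, and $\partial\Om$ may have corners and flat sides.

\begin{hist*}
{\sc Adimurthi-Karthik-Giacomoni} \cite{AKG} record a question of Brezis: is the positive solution in a ball unique when the right hand side is $\lambda u+u^r$, or has the exponential form $\lambda h(u)e^{u^q}$? For $ue^u$ in a disc this was proved by {\sc Adimurthi} \cite{Ad}, and for a wider class by {\sc Tang} \cite{Ta}. For $1<q\leq2$, large solutions are treated in \cite{AKG}, and $ue^{u^2}$ in \cite{CLXZ}. The conjecture of \cite{AKG} that the Trudinger-Moser maximizer on a ball is unique was recently settled in \cite{LS,HD}. All these works reduce the problem to an ordinary differential equation by radial symmetry.

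In other domains the theory is complete for pure powers. Uniqueness for $f(u)=u^p$ was proved by {\sc Dancer} \cite{Da} when there are two orthogonal axes (see also \cite{DGP}), by {\sc Lin} \cite{Lin} among least energy solutions, and very recently in \cite{CLPZZ,BCDT} for all solutions in convex planar domains. These proofs depend on the scale invariance of the equation. Without it, the available results are much more limited. For $ue^{u^2}$, {\sc Luo-Pan-Peng} \cite{LPP} obtain uniqueness in smooth convex domains for small $\lambda$ under an energy bound. For $\lambda u+u^2$, {\sc McKenna-Pacella-Plum-Roth} \cite{MPPR} cover all $\lambda$ in the square by a computer-assisted proof. This leaves the following question.
\begin{center}
\emph{Does uniqueness for all $\lambda$, at exponential growth, hold beyond the disc?}
\end{center}
\end{hist*}

We show that it does, in every symmetric convex domain, for the nonlinearities $u^pe^{u^q}$ with $p\geq1$ and $q\leq1$. We know of no earlier result of this kind in any domain other than the disc, even for $ue^u$. Put $F(s)=\int_0^sf$.

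\begin{hyp}\label{hyp}
Let $f\in C^\infty(0,\infty)\cap C^1[0,\infty)$, with $f'$ locally H\"older continuous on $[0,\infty)$, $f(0)=0$ and $f>0$ on $(0,\infty)$. Assume that on $(0,\infty)$:
\begin{itemize}
\item[(H1)] $sf'(s)>f(s)$;
\item[(H2)] $F/f$ is concave;
\item[(H3)] $f/\sqrt F$ is log-concave.
\end{itemize}
\end{hyp}

\begin{theo}\label{main}
Let $\Om$ be a symmetric bounded convex domain and let $f$ satisfy Hypothesis \ref{hyp}. Then, for every $\lambda>0$, problem \eqref{P} has at most one solution. Every solution is nondegenerate and has Morse index one. The solutions form a single $C^1$ curve $(\lambda(\ga),u_\ga)$, parametrized by $\ga=\|u_\ga\|_\infty\in(0,\infty)$, and $\lambda'(\ga)<0$ for all $\ga$.
\end{theo}

The theorem applies to both types of nonlinearity in Brezis' question.

\begin{coro}\label{cor}
Let $\Om$ be a symmetric bounded convex domain and $0<q\leq1$. Each of the following equations has exactly one positive solution vanishing on $\partial\Om$, and this solution is nondegenerate with Morse index one:
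\begin{itemize}
\item[(i)] $-\Delta u=\lambda ue^{u^q}$, for $0<\lambda<\lambda_1$;
\item[(ii)] $-\Delta u=\lambda u^pe^{u^q}$, for $p>1$ and $\lambda>0$;
\item[(iii)] $-\Delta u=\lambda u+u^r$, for $1<r\leq2$ and $0<\lambda<\lambda_1$.
\end{itemize}
In (i) and (iii) there is no positive solution for $\lambda\geq\lambda_1$.
\end{coro}

\begin{rema}
We do not reach the range $1<q\leq2$, where (H2) fails, and so we say nothing about Trudinger-Moser maximizers. Convex domains without symmetry are not covered either.
\end{rema}

The paper is organized as follows. In Section \ref{s2} we show that $\ga$ can serve as a shooting parameter, as it does in a ball. This step follows an idea of {\sc Holzmann-Kielh\"ofer} \cite{HK} (see also \cite{DGP}). We then state that the second eigenvalue of the linearization is always positive, and deduce Theorem \ref{main}.

In Section \ref{s3} we take as coordinates the function $H=\frac12|\nabla u|^2+F(u)$ and the angle $\theta$ of $-\nabla u$. The relation between their gradients is classical, and the same pair is used for the torsion function in \cite{Tor}. In these coordinates the eigenvalue bound reduces to a maximum principle in the region where $H$ exceeds its boundary values. We find an explicit supersolution there, which replaces the missing scale invariance.

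In Section \ref{s4} we prove that this supersolution is positive. We combine a nonlinear version of {\sc Baernstein}'s rearrangement method \cite{Ba} with a Pohozaev estimate in annuli in the spirit of \cite{ET,Ta}. In Section \ref{s5} we check Hypothesis \ref{hyp} for the examples.

\section{Proof of Theorem \ref{main}}\label{s2}
We put the origin at the intersection of the axes. Then $\Om$ is invariant under a dihedral group $D_N$ with $N\geq2$, whose axes cut the plane into sectors of angle $\pi/N$. ``Invariant'' always refers to this group. If $\xi$ is a unit normal to an axis, we set $\Om_\xi=\{x\in\Om:x\cdot\xi>0\}$. For a solution $u$ of \eqref{P} let
\[
L=\Delta+\lambda f'(u),\qquad Q(\phi)=\int_\Om\big(|\nabla\phi|^2-\lambda f'(u)\phi^2\big)\,dx,
\]
and let $\mu_1<\mu_2\leq\cdots$ be the Dirichlet eigenvalues of $-L$.

Let $G_\Om h$ be the solution of $-\Delta v=h$ in $H^1_0(\Om)$, extended by zero. Barriers at the supporting lines give the standard bound
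\begin{equation}\label{lip}
\|\nabla G_\Om h\|_\infty\leq C\operatorname{diam}(\Om)\|h\|_\infty .
\end{equation}
In particular, solutions of \eqref{P} are Lipschitz.

\begin{lemm}\label{sym}
Let $u$ solve \eqref{P}.
\begin{itemize}
\item[(i)] $u$ is invariant and $x\cdot\nabla u\leq0$. The origin is its only critical point, and $D^2u(0)$ is negative definite.
\item[(ii)] $Q(\phi)>0$ for all $\phi\in H^1_0(\Om_\xi)\setminus\{0\}$. Consequently every eigenfunction of $-L$ with a nonpositive eigenvalue is invariant.
\end{itemize}
\end{lemm}
\begin{proof}
By the method of moving planes \cite{GNN,BN}, $u$ is invariant and $\partial_\xi u<0$ in each $\Om_\xi$. Hence $\nabla u(x)\neq0$ for $x\ne0$, and $x$ and $-\nabla u(x)$ lie in the same closed sector, whose angle is at most $\pi/2$. Each $\xi$ is an eigenvector of $D^2u(0)$, and Hopf's lemma for $\partial_\xi u$ shows that its eigenvalue is negative. This proves (i).

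The function $v=-\partial_\xi u$ is a bounded positive solution of $Lv=0$ in $\Om_\xi$. Picone's identity and Fatou's lemma give $Q(\phi)\geq\int v^2|\nabla(\phi/v)|^2$ on $H^1_0(\Om_\xi)$. If $Q(\phi)\leq0$ for some $\phi\neq0$, then $v\in H^1_0(\Om_\xi)$, and by \eqref{lip} $v$ vanishes continuously on $\partial\Om_\xi$. Slide a small disc from the origin in the direction $\xi$ until it touches $\partial\Om$, at a point $z$. The outer normal of the disc at $z$ has positive $\xi$-component, so Hopf's lemma gives $u(z-s\xi)\geq cs$ for small $s>0$, with $c>0$. This contradicts $v(z)=0$. The last assertion follows by taking the odd part of an eigenfunction with respect to each axis.
\end{proof}

\begin{lemm}\label{shoot}
For each $\ga>0$ there is exactly one pair $(\lambda,u)$ which solves \eqref{P} with $u(0)=\ga$. With $u$ extended by zero and measured in the uniform norm, this pair is $C^1$ in $\ga$. It is continuous in the invariant convex domain $\Om$ for the Hausdorff distance.
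\end{lemm}
\begin{proof}
\emph{Step 1: the linearized problem.} Suppose that $\phi\in H^1_0(\Om)\cap C(\overline\Om)$ is invariant, $L\phi=-\mu f(u)$ and $\phi(0)=0$. We claim that $\mu=0$ and $\phi=0$. We may assume $\mu\geq0$. Since $L(x\cdot\nabla u)=-2\lambda f(u)$, the bounded invariant function
\[
Z=\phi-\frac{\mu}{2\lambda}\,x\cdot\nabla u
\]
satisfies $LZ=0$, $Z(0)=0$ and $Z\geq\phi$.

Suppose $Z\not\equiv0$, and let $\Sigma$ be the intersection of $\Om$ with a closed sector. Let $U$ be a component of $\{Z<0\}\cap\Sigma$, or a component of $\{Z>0\}\cap\Sigma$ which stays away from $\partial\Om$. Then $U$ meets both sides of $\Sigma$. Otherwise the nodal domain $\widetilde U$ of $Z$ containing $U$ would lie in some $\Om_\xi$, and $Z$ would tend to zero on $\partial\widetilde U$. Then $Z1_{\widetilde U}\in H^1_0(\Om_\xi)$ and $Q(Z1_{\widetilde U})=0$, against Lemma \ref{sym}(ii).

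Near the origin the nodal set of $Z$ consists of finitely many arcs, between which the sign of $Z$ alternates \cite{HW}. So there are components $U_\pm$ of $\{\pm Z>0\}\cap\Sigma$ with $0\in\overline{U_\pm}$. An arc in $U_-$ joins the two sides of $\Sigma$, and it separates $U_+$ from $\partial\Om$. Hence an arc in $U_+$ also joins the two sides. The second arc separates the first from the origin, which is impossible because $U_-$ is connected.

Thus $Z\equiv0$. If $\mu>0$, then $x\cdot\nabla u$ tends to zero on $\partial\Om$, against Hopf's lemma in the largest disc centred at $0$. The claim follows.

\emph{Step 2: continuation.} Consider invariant convex domains lying between two fixed discs $B_0\subset B_1$ centred at $0$. By \eqref{lip} and the maximum principle, $G_\Om$ is a compact operator on the invariant functions in $C(\overline{B_1})$, and it is norm continuous in $\Om$. Extend $f$ as an odd function. The derivative of
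\[
(\lambda,u)\longmapsto\big(u-\lambda G_\Om f(u),\ u(0)-\ga\big)
\]
at a solution is Fredholm of index zero, and it is injective by Step 1. So the implicit function theorem applies, with parameters $(\Om,\ga)$. The nearby zeros are positive in their domains: their negative parts are supported in sets of small measure, and so they vanish by Poincar\'e's inequality.

For fixed $\ga$, the inequality $\ga\leq C\lambda f(\ga)$ bounds $\lambda$ from below. It is also bounded from above. Otherwise a sequence $u(\cdot/\sqrt\lambda)$ would converge to an entire solution of $-\Delta v=f(v)$ with $0\leq v\leq\ga=v(0)$, whereas bounded superharmonic functions in $\R^2$ are constant. With \eqref{lip}, this gives compactness. Hence the number of solutions is finite and constant along the family $(1-t)B_0+t\Om$, $0\leq t\leq1$. In $B_0$ solutions are radial, and this number is one.
\end{proof}

The main step is the following theorem, which is proved in Section \ref{s3}.

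\begin{theo}\label{gap}
Every solution of \eqref{P} satisfies $\mu_2>0$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{main}]
By (H1), $Q(u)=\lambda\int(uf(u)-u^2f'(u))<0$. So $\mu_1<0<\mu_2$, which gives the nondegeneracy and the Morse index. By Lemmas \ref{sym} and \ref{shoot}, all solutions lie on one $C^1$ curve $(\lambda(\ga),u_\ga)$. If $\lambda'(\ga)=0$, then $\partial_\ga u_\ga$ belongs to the kernel of $L$ and equals $1$ at the origin, which is impossible. So $\lambda(\ga)$ is strictly monotone, and uniqueness follows.

Testing \eqref{P} with $u$ and with the first eigenfunction gives
\[
\lambda_1\ga/f(\ga)\leq\lambda(\ga)<\lambda_1/f'(0)\in(0,\infty].
\]
Thus $\lambda(\ga)$ tends to its supremum as $\ga\to0$, and therefore $\lambda'<0$.
\end{proof}

\section{Proof of Theorem \ref{gap}}\label{s3}
After a dilation we may assume $\lambda=1$. We fix $\ga=u(0)$ and write
\[
g=\frac Ff,\qquad H_\ga=F(\ga),\qquad J=\int_0^\ga\sqrt{F(s)/F(\ga)}\,ds.
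\]
By (H1), $0<g(s)<s/2$. With (H2) this gives $g(0+)=0$ and $0\leq g'<1/2$.

\begin{prop}\label{beta}
There is $\beta\in[0,1/2)$ such that $g'\geq\beta$ on $(0,\ga)$ and
\begin{equation}\label{c}
c:=\int_0^\ga(g'(s)-\beta)\sqrt{1-F(s)/H_\ga}\,ds
\quad\mbox{satisfies}\quad 0<c<\Big(\frac12-\beta\Big)J.
\end{equation}
\end{prop}
\begin{proof}
Let $\varphi=\sqrt F$, so that $2g=\varphi/\varphi'$ and $1-2g'=\varphi\varphi''/\varphi'^2$. Take $\beta=g'(\ga)$. By (H2), $g'\geq\beta$ on $(0,\ga)$. An integration by parts gives
\[
\Big(\frac12-\beta\Big)J-\big(g(\ga)-\beta\ga\big)
=\frac1{2\varphi'(\ga)}\int_0^\ga s\varphi'(s)
\Big(\frac{\varphi''(s)}{\varphi'(s)}-\frac{\varphi''(\ga)}{\varphi'(\ga)}\Big)ds,
\]
and this is nonnegative by (H3). If $g'\not\equiv\beta$ on $(0,\ga)$, then $0<c<g(\ga)-\beta\ga$ and we are done. Otherwise $g'(\ga)>0$, and a slightly smaller $\beta$ works.
\end{proof}

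We put $\alpha=\frac12+\beta$, so that $\frac12\leq\alpha<1$. We call $\Om$ \emph{regular} if $\partial\Om$ is $C^\infty$ and has positive curvature. In that case $u\in C^3(\overline\Om)\cap C^\infty(\Om)$, and $\nabla u\neq0$ on $\partial\Om$. Away from the origin we write
\[
\nabla u=-\rho e,\qquad \rho=|\nabla u|,\qquad e=(\cos\theta,\sin\theta),\qquad H=\frac{\rho^2}2+F(u).
\]
With $(a,b)^\perp=(-b,a)$, the equations $\dv(\rho e)=f(u)$ and $\operatorname{curl}(\rho e)=0$ give
\begin{equation}\label{CR}
\nabla H=\rho^2(\nabla\theta)^\perp .
\end{equation}
Also $D^2H(0)=-\det D^2u(0)\,I$, so $H$ has a nondegenerate local maximum $H_\ga$ at the origin.

\begin{lemm}\label{hodo}
Let $\Om$ be regular, and let $H_0(\theta)>0$ be the value of $H$ at the boundary point with outer normal $e$. Then $(H,\theta)$ is a $C^2$ diffeomorphism of $\overline\Om\setminus\{0\}$ onto
\[
\mathcal D=\{(H,\theta):\ \theta\in\R/2\pi\mathbb Z,\ H_0(\theta)\leq H<H_\ga\}.
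\]
If $\phi=\rho w\in C_c^\infty(\Om\setminus\{0\})$, then
\begin{equation}\label{Q}
Q(\phi)=\iint_{\mathcal D}\big(\rho^4w_H^2+w_\theta^2-w^2\big)\,dH\,d\theta.
\end{equation}
\end{lemm}
\begin{proof}
On $\partial\Om$ the vector $e$ is the outer normal $\nu$. By \eqref{CR}, $\partial_\nu H$ equals $-\rho^2$ times the curvature, so it is negative. By \eqref{CR} again, $\dv(\rho^{-2}\nabla H)=0$ in $\Om\setminus\{0\}$. Hence the critical points of $H$ there are isolated and have negative index \cite{HW}. The indices of all critical points add up to $1$, and the origin has index $1$. So there are no others.

It follows that the level sets of $\theta$ are regular curves, along which $H$ is strictly monotone. In the direction of increasing $H$ such a curve tends to the origin. In the other direction it ends on $\partial\Om$, at the only point with the given normal. This proves the first assertion.

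From $L(\nabla u)=0$ we get $L\rho=\rho|\nabla\theta|^2$, and hence
\[
Q(\rho w)=\int_\Om\rho^2\big(|\nabla w|^2-|\nabla\theta|^2w^2\big)\,dx.
\]
By \eqref{CR}, $|\nabla w|^2=|\nabla\theta|^2(\rho^4w_H^2+w_\theta^2)$ and $dH\,d\theta=\rho^2|\nabla\theta|^2dx$. This gives \eqref{Q}.
\end{proof}

Subscripts $H$ and $\theta$ always denote derivatives in these coordinates. Invariant functions become $2\pi/N$-periodic in $\theta$. We set
\[
H_*=\max_{\partial\Om}H<H_\ga ,
\]
so that $\mathcal D$ contains the whole circle at each height $H\in[H_*,H_\ga)$.

Let $\rho_s=\sqrt{2(H-F(s))}$ for $0\leq s\leq u$, and define
\[
\sigma=\int_0^u\rho_s\,ds,\qquad T=\int_0^u\rho_s^{-1}\,ds,\qquad \tau=\int_0^u\rho_s^{-3}\,ds.
\]
These are functions of $(u,H)$. If $\partial$ denotes differentiation in $H$ with $u$ held fixed, then $\partial\sigma=T$ and $\partial T=-\tau$. As $x\to0$, the functions $\sigma$ and $T$ have finite limits $\sigma_\ga$ and $T_\ga$, while $\tau\to\infty$.

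\begin{lemm}\label{pot}
Let $\Om$ be regular. There is a function $P$ on $\mathcal D$, which is $2\pi/N$-periodic in $\theta$, such that
\begin{equation}\label{Peq}
P_H=x\cdot e+T,\qquad P_{HH}=-\tau,\qquad P_{\theta\theta}+P=\sigma,
\end{equation}
and $P\to\sigma_\ga$, $P_H\to T_\ga$ uniformly as $H\to H_\ga$. In particular,
\begin{equation}\label{sigma}
\sigma_{HH}+\tau_{\theta\theta}+\tau=0.
\end{equation}
\end{lemm}
\begin{proof}
By the equation, the rows of the matrix $HI-\nabla u\otimes\nabla u$ are curl free. So this matrix is $DX$ for a vector field $X$ with $X(0)=0$. The field $Y=Hx-X$ satisfies $dY=x\,dH-\rho e\,du$. Put $P=Y\cdot e+\sigma$. Since $d\sigma=\rho\,du+T\,dH$, we have
\[
dP=(x\cdot e+T)\,dH+Y\cdot e^\perp\,d\theta.
\]
Since $e\cdot dx=-du/\rho$ and $dT=du/\rho-\tau\,dH$, we also have
\[
d(x\cdot e+T)=-\tau\,dH+x\cdot e^\perp d\theta,\qquad
d(Y\cdot e^\perp)=x\cdot e^\perp dH-Y\cdot e\,d\theta.
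\]
This proves \eqref{Peq}. The limits follow from the formulas for $P$ and $P_H$. Together with $P_{HH}=-\tau$ they give the periodicity.
\end{proof}

We now introduce the operator and the function
\begin{equation}\label{k}
\M h=\rho^4h_{HH}+h_{\theta\theta}+h,\qquad k=HP_H-\alpha P-c\sqrt{2H}.
\end{equation}

\begin{lemm}\label{super}
Let $\Om$ be regular. Then $k\to0$ as $H\to H_\ga$. In $\Om\setminus\{0\}$, $\M k$ is a negative continuous function of $(u,H)$, and this function does not depend on $\Om$.
\end{lemm}
\begin{proof}
By \eqref{Peq}, $\M P=\sigma-\rho^4\tau=(\rho^4\partial^2+1)\sigma$. Also
\[
\M P_H=\sigma_H-\rho^4\tau_H=(\rho^4\partial^2+1)T,
\]
because the two terms containing $u_H$ cancel. Therefore
\[
\M k=(\rho^4\partial^2+1)\big(HT-\alpha\sigma-c\rho_0\big).
\]
We have $H/\rho_s-\rho_s/2=F(s)/\rho_s=-g(s)\,d\rho_s/ds$. Integrating by parts,
\[
HT-\alpha\sigma-c\rho_0=-g(u)\rho+\int_0^u(g'(s)-\beta)\rho_s\,ds-c\rho_0 .
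\]
By \eqref{c}, this vanishes at $(u,H)=(\ga,H_\ga)$, so $k\to0$.

Let $\kappa(s)=(\rho^4\partial^2+1)\rho_s=\rho_s(1-\rho^4/\rho_s^4)$. Then $\kappa(u)=0$, and so
\[
\M k=\int_0^u(g'(s)-\beta)\kappa(s)\,ds-c\,\kappa(0).
\]
For $0<s<u$ we have $0<\kappa(s)/\kappa(0)<\rho_s/\rho_0\leq\sqrt{1-F(s)/H_\ga}$. The function $g'-\beta$ is nonnegative and not identically zero on $(0,\ga)$. Hence \eqref{c} gives $\M k<0$.
\end{proof}

The next theorem is proved in Section \ref{s4}.

\begin{theo}\label{pos}
If $\Om$ is regular, then $k>0$ for $H_*\leq H<H_\ga$.
\end{theo}

\begin{lemm}\label{index}
Let $\Om$ be regular. Let $A\in C^2(\mathcal D)$ be positive and $2\pi/N$-periodic in $\theta$, and suppose that $Ak_{HH}+k_{\theta\theta}+k<0$ for $H>H_*$. Then the form
\[
\iint\big(Aw_H^2+w_\theta^2-w^2\big)\,dH\,d\theta
\]
is not negative definite on any two-dimensional space of invariant functions $w\in C_c^\infty(\Om\setminus\{0\})$.
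\end{lemm}
\begin{proof}
Extend $w$ by zero outside $\mathcal D$. For $H\leq H_*$, the function $w(H,\cdot)$ has a zero and has period $2\pi/N\leq\pi$. By Wirtinger's inequality, the part of the integral with $H\leq H_*$ is nonnegative.

For $b\in(H_*,H_\ga)$, consider the same form on all functions in $H^1$ of the cylinder $\{H_*<H<b\}$ which are $2\pi/N$-periodic in $\theta$. Let $\Lambda(b)$ be its second eigenvalue. It suffices to show that $\Lambda(b)>0$ for every $b$. If $w$ has mean zero on this cylinder, then
\[
\iint w^2\leq(b-H_*)^2\iint w_H^2+N^{-2}\iint w_\theta^2 .
\]
So $\Lambda(b)>0$ for $b$ near $H_*$. Since $\Lambda$ is continuous, it remains to exclude $\Lambda(b)=0$.

In that case there is $w\not\equiv0$ with $(Aw_H)_H+w_{\theta\theta}+w=0$, and with $w_H=0$ at $H=H_*$ and at $H=b$. The function $h=\int_{H_*}^Hw\,dH$ satisfies
\[
Ah_{HH}+h_{\theta\theta}+h=0,\qquad h(H_*,\cdot)=0.
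\]
At $H=b$ we get $h_{\theta\theta}+h=0$. Since $N\geq2$, periodicity forces $h(b,\cdot)=0$. By Theorem \ref{pos}, after a change of sign, $h/k$ has a positive maximum $m$ at an interior point. There $mk-h$ attains the minimum value zero. This contradicts $(A\partial_H^2+\partial_\theta^2+1)(mk-h)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $\Om$ be any symmetric convex domain. Smoothing its support function and adding a small constant, we obtain regular invariant domains $\Om_j\to\Om$. Let $u_j$ be the solution in $\Om_j$ with $u_j(0)=\ga$. By Lemma \ref{shoot}, after dilations which tend to the identity, $-\Delta u_j=f(u_j)$ and $u_j\to u$ uniformly. The convergence then also holds in $C^\infty_{\rm loc}(\Om)$.

Choose a small disc $B$ centred at $0$ such that $\nabla H\neq0$ and $H<H_\ga$ on $\overline B\setminus\{0\}$. Choose $\max_{\partial B}H<b_1<b_2<H_\ga$, and consider the ring
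\[
\mathcal R=\{x\in B:\ b_1<H<b_2\}.
\]
Let $\zeta$ be a smooth invariant function with $0\leq\zeta\leq1$ and $\{\zeta>0\}=\mathcal R$. Each level curve of $\theta_j$ crosses $\partial B$, so $H_{*,j}\leq\max_{\partial B}H_j$. Hence $H_j>H_{*,j}$ on $\overline{\mathcal R}$ for large $j$.

On $\overline{\mathcal R}$ the functions $(k_j)_{HH}$ are uniformly bounded by \eqref{Peq}, and the functions $\M_jk_j$ are uniformly negative by Lemma \ref{super}. So there is $\delta\in(0,1)$, independent of large $j$, such that Lemma \ref{index} applies in $\Om_j$ with $A=(1-\delta\zeta)\rho_j^4$. By \eqref{Q}, the corresponding form is $\widetilde Q_j(\rho_jw)$, where $\widetilde Q_j$ is the analogue for $u_j$ of
\[
\widetilde Q(\phi)=Q(\phi)-\delta\int_{\mathcal R}\zeta\rho^2
\Big(\frac{\nabla H}{|\nabla H|}\cdot\nabla\frac\phi\rho\Big)^2dx .
\]
The space $C_c^\infty(\Om\setminus\{0\})$ is dense in $H^1_0(\Om)$, and $\widetilde Q_j\to\widetilde Q$ on it. Therefore $\widetilde Q$ is not negative definite on any two-dimensional space of invariant functions in $H^1_0(\Om)$.

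Suppose now that $\mu_2\leq0$. By Lemma \ref{sym}(ii), the first two eigenfunctions are invariant. So their span contains $\phi\neq0$ with $\widetilde Q(\phi)\geq0\geq Q(\phi)$. It follows that $Q(\phi)=0$, hence $L\phi=0$, and that $w=\phi/\rho$ satisfies $w_H=0$ in $\mathcal R$. In the local coordinates $(H,\theta)$, the equation $L\phi=0$ reads $(\rho^4w_H)_H+w_{\theta\theta}+w=0$. Thus $w_{\theta\theta}+w=0$ on each level curve of $H$ in $\mathcal R$, and periodicity gives $w=0$ there. By unique continuation $\phi\equiv0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{pos}}\label{s4}
In this section $\Om$ is regular. The essential point is that $k>0$ on the circle $H=H_*$. Lemma \ref{star} bounds $P$ from above on this circle, and Lemmas \ref{ann} and \ref{comp} bound $P_H$ from below.

\begin{lemm}\label{star}
At $H=H_*$ we have $P\leq HP_H$ for every $\theta$.
\end{lemm}
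\begin{proof}
Let $a=\pi/N$. For $0\leq H<H_\ga$, extend $\sigma$ and $\tau$ by zero outside $\mathcal D$, and regard them as functions of $\theta\in\mathbb T=\R/2a\mathbb Z$. Define
\[
S(H)=\frac1{2\sin a}\sup_\psi\int_{\mathbb T}\sigma(H,\theta)\psi(\theta)\,d\theta,
\]
where $\psi$ runs over the functions equimeasurable with $\cos|_{(-a,a)}$. These functions are nonnegative, since $a\leq\pi/2$. The function $S$ is continuous, $S(0)=0$, and $S(H)\to\sigma_\ga$ as $H\to H_\ga$. For $H\geq H_*$, integrating $P_{\theta\theta}+P=\sigma$ by parts gives
\begin{equation}\label{PS}
P(H,\theta)=\frac1{2\sin a}\int_{-a}^a\sigma(H,\theta+a+m)\cos m\,dm\leq S(H).
\end{equation}
We claim that, for $0<H<H_\ga$,
\begin{equation}\label{S2}
\underline D^2S(H):=\liminf_{\varepsilon\to0}
\frac{S(H+\varepsilon)+S(H-\varepsilon)-2S(H)}{\varepsilon^2}
\geq-\min_\theta\tau(H,\theta).
\end{equation}

Fix $H$. Let $\tau^*$ be the nonincreasing Lipschitz function on $[0,a]$ such that $\tau^*(|\cdot|)$ is equimeasurable with $\tau(H,\cdot)$. Choose nested sets $E_m\subset\mathbb T$ with $|E_m|=2m$ and
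\[
\{\tau>\tau^*(m)\}\subset E_m\subset\{\tau\geq\tau^*(m)\}.
\]
At fixed $H$, both $\sigma$ and $\tau$ are increasing functions of $u$. By the Hardy-Littlewood inequality, the supremum defining $S(H)$ is therefore attained at
\[
\psi=\cos a+\int_0^a1_{E_m}\sin m\,dm .
\]
We use this $\psi$ as a competitor at $H\pm\varepsilon$. The function $\sigma$ is nonnegative, is $C^2$ on $\mathcal D$, and vanishes for $H\leq H_0(\theta)$. So its second difference quotients in $H$ are bounded below, and they are nonnegative where $\sigma=0$. Fatou's lemma and \eqref{sigma} give
\begin{equation}\label{fatou}
2\sin a\;\underline D^2S(H)\geq-\int_{\{\tau>0\}}(\tau_{\theta\theta}+\tau)\psi\,d\theta.
\end{equation}

For $l\geq0$ put $I(l)=-\int_{\{\tau>l\}}\tau_{\theta\theta}\,d\theta$. Integrating over each component of $\{\tau>l\}$ shows that $I(l)\geq0$. Since $\tau_{\theta\theta}=0$ almost everywhere on each level set, the right hand side of \eqref{fatou} equals
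\[
I(0)\cos a+\int_0^a\big(I(\tau^*(m))\sin m-2\tau^*(m)\cos m\big)\,dm .
\]
If $\tau^*(m)$ is a positive regular value of $\tau$, it is taken at finitely many points $\theta_i$, and there are at least two of them. By the Cauchy-Schwarz inequality,
\[
I(\tau^*(m))=\sum_i|\tau_\theta(\theta_i)|
\geq\frac4{\sum_i|\tau_\theta(\theta_i)|^{-1}}=-2(\tau^*)'(m).
\]
By Sard's theorem, $\tau^*$ maps the set of all other $m$ to a null set. So $(\tau^*)'=0$ almost everywhere on that set, and $I(\tau^*)\geq-2(\tau^*)'$ almost everywhere on $(0,a)$. Hence the right hand side of \eqref{fatou} is at least
\[
-2\int_0^a(\tau^*\sin m)'\,dm=-2\tau^*(a)\sin a .
\]
This proves \eqref{S2}.

Now let
\[
V(H)=T_\ga+\int_H^{H_\ga}\min_\theta\tau(H',\theta)\,dH'.
\]
By \eqref{Peq}, $V\leq P_H$ for $H\geq H_*$, and both functions tend to $T_\ga$ as $H\to H_\ga$. By \eqref{S2}, the function $W(H)=S(H)+\int_H^{H_\ga}V$ is convex. It tends to $\sigma_\ga$ as $H\to H_\ga$, and \eqref{PS} gives
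\[
W(H)\geq\sigma_\ga-\int_H^{H_\ga}(P_H-V)=\sigma_\ga-o(H_\ga-H).
\]
So the left derivative of $W$ at $H_\ga$ is nonpositive, and $W$ is nonincreasing. On $[0,H_*]$ we have $\min_\theta\tau=0$, so $V$ is constant there. The inequality $W(H_*)\leq W(0)$ now gives
\[
P(H_*,\theta)\leq S(H_*)\leq H_*V(H_*)\leq H_*P_H(H_*,\theta).\qedhere
\]
\end{proof}

For $r_0\geq0$, let $v$ solve
\begin{equation}\label{ode}
-(rv')'=rf(v)\quad(r>r_0),\qquad v(r_0)=\ga,\qquad v'(r_0)=0.
\end{equation}
Since $-rv'$ is increasing, $v$ has a first zero $R=R(r_0)<\infty$. The energy $\eta=\frac12v'^2+F(v)$ satisfies $\eta'=-v'^2/r$. On $[r_0,R]$ it decreases from $H_\ga$ to $E(r_0):=\frac12v'(R)^2$. All these objects depend continuously on $r_0\in[0,\infty)$.

\begin{lemm}\label{ann}
With $E=E(r_0)$, we have $R^2E-r_0^2H_\ga\geq R\sqrt{2E}\,J$.
\end{lemm}
\begin{proof}
Let $M=-rv'$. Since $(r^2\eta)'=2rF(v)=2g(v)M'$, we have
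\begin{equation}\label{poh}
r^2\eta-r_0^2H_\ga=2\int_{r_0}^rg(v)M'\,dr .
\end{equation}
As $g$ is nondecreasing, the right hand side is at least $2g(v)M$. So the function $m=r^2\eta/M$ satisfies $m\geq2g(v)$.

Take $v$ as the independent variable. Equation \eqref{ode} gives
\[
\frac{dm}{dv}=\frac{f(v)}{v'^2}\big(m-2g(v)\big)\geq0,\qquad
\frac{d\log\eta}{dv}=\frac1m\leq\frac12\frac{d\log F}{dv}.
\]
Integrating the second inequality from $v$ to $\ga$, we get $\eta\geq\sqrt{F(v)F(\ga)}$. Since $M=2m(1-F(v)/\eta)$, the first inequality then gives
\[
\frac{M}{M|_{v=0}}\geq1-\frac{F(v)}\eta\geq1-\sqrt{F(v)/F(\ga)},
\qquad M|_{v=0}=R\sqrt{2E}.
\]
By \eqref{poh} and two integrations by parts,
\[
R^2E-r_0^2H_\ga=2\int_0^\ga g'M\,dv
\geq2R\sqrt{2E}\int_0^\ga g'\Big(1-\sqrt{F/F(\ga)}\Big)dv=R\sqrt{2E}\,J.\qedhere
\]
\end{proof}

\begin{lemm}\label{comp}
There is $r_0\geq0$ with $E(r_0)=H_*$ such that, for every $\theta$,
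\begin{equation}\label{bounds}
P_H\geq R-r_0\quad\mbox{and}\quad P\leq r_0(H_\ga-H)\qquad\mbox{at }H=E(r_0).
\end{equation}
\end{lemm}
\begin{proof}
Regard $r$ and $v$ as functions of $H=\eta\in[E(r_0),H_\ga]$. Let $\underline\sigma,\underline T,\underline\tau$ be the values of $\sigma,T,\tau$ at $(v(H),H)$. Since $dv/dH=r/|v'|$, we have
\[
\underline\sigma_H=r+\underline T,\qquad\underline\sigma_{HH}=-\underline\tau .
\]
So $(\underline\sigma,\underline\tau)$ solves \eqref{sigma}. For $r_0>0$, using the convexity of $F$, we also have
\begin{equation}\label{flat}
H_\ga-H=\int_v^\ga\frac{|v'|}r\,dv\leq\frac C{r_0}\big(F(\ga)-F(v)\big)^{3/2},
\end{equation}
with $C$ independent of $r_0$. In particular $E(r_0)\to H_\ga$ as $r_0\to\infty$. Let $r_*\geq0$ be the least number such that $E>H_*$ on $(r_*,\infty)$. We claim that, for $r_0>r_*$,
\begin{equation}\label{uv}
u(H,\theta)>v(H)\qquad\mbox{for }E(r_0)\leq H<H_\ga .
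\end{equation}

There is $c_1>0$ such that $H_\ga-H\geq c_1(F(\ga)-F(u))$ on $\overline\Om$. Indeed, both sides are positive away from the origin and comparable to $|x|^2$ near it. At a point where $u\leq v$, we therefore have $H_\ga-H\geq c_1(F(\ga)-F(v))$. Together with \eqref{flat}, this forces $H_\ga-H\geq c_2r_0^2$, where $c_2>0$ is independent of $r_0$. So \eqref{uv} holds for large $r_0$. It also holds near $H=H_\ga$, locally uniformly in $r_0>r_*$. It holds at $H=E(r_0)$ as well, since $v=0<u$ there.

If \eqref{uv} first fails as $r_0$ decreases, then $z=\sigma-\underline\sigma$ is nonnegative and has an interior zero. We can write $\tau-\underline\tau=bz$ with $b$ smooth and positive, so that $z_{HH}+(bz)_{\theta\theta}+bz=0$. The strong maximum principle gives $z\equiv0$, which is false. This proves \eqref{uv}.

Thus $P_{HH}\leq\underline\sigma_{HH}$. At $H=H_\ga$ we have $P=\underline\sigma$ and $P_H=\underline\sigma_H-r_0$. Integrating twice,
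\[
P_H\geq\underline\sigma_H-r_0,\qquad P\leq\underline\sigma+r_0(H_\ga-H).
\]
At $H=E(r_0)$ we have $\underline\sigma=0$ and $\underline\sigma_H=R$. This gives \eqref{bounds} for $r_0>r_*$, and by continuity for $r_0=r_*$.

If $r_*>0$, then $E(r_*)=H_*$ by minimality. If $r_*=0$, then $P\leq0$ on the circle $H=E(0)\geq H_*$. But $P$ has the same mean as $\sigma$ on each circle, and this mean is positive for $H>H_*$. So $E(r_*)=H_*$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
\emph{Step 1: $k>0$ at $H=H_*$.} Take $r_0$ from Lemma \ref{comp}, and put
\[
d=H_*(R-r_0),\qquad l=r_0(H_\ga-H_*).
\]
By Lemmas \ref{star} and \ref{comp}, on this circle $HP_H\geq d$ and $HP_H-P\geq(d-l)_+$. By Lemma \ref{ann},
\[
d+(d-l)_+\geq d+\frac{r_0}R(d-l)=\frac{R^2H_*-r_0^2H_\ga}R\geq\sqrt{2H_*}\,J.
\]
Since $\alpha\geq1-\alpha=\frac12-\beta$, Proposition \ref{beta} gives
\[
k=(1-\alpha)HP_H+\alpha(HP_H-P)-c\sqrt{2H_*}
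\geq\big((1-\alpha)J-c\big)\sqrt{2H_*}>0 .
\]

\emph{Step 2: the disc.} If $u$ is radial, then $P=\sigma$. Since $\rho_s^2\leq2H$, we have $P<4H^2\tau$ for $H>H_*$, and $HP_H\geq HT\geq P/2$. Hence
\[
H^{3/2}\big(H^{-1/2}k\big)_H=\frac P4-H^2\tau-\beta\Big(HP_H-\frac P2\Big)<0.
\]
As $k\to0$ when $H\to H_\ga$, the theorem holds in a disc.

\emph{Step 3: deformation.} Let $B$ be a disc centred at $0$. The domains $\Om_t=(1-t)B+t\Om$, $0\leq t\leq1$, are regular and invariant. Take in each of them the solution with maximum $\ga$, and dilate so that $\lambda=1$. By Lemma \ref{shoot} and Schauder estimates, these solutions depend continuously on $t$ in $C^2$ up to the boundary. So $H_*$ is continuous in $t$, and $k$ is continuous in $(x,t)$ for $x\neq0$. The constants $\alpha$ and $c$ do not depend on $t$.

Uniformly in $t$ and $\theta$,
\[
k_H=-H\tau+(1-\alpha)P_H-\frac c{\sqrt{2H}}\longrightarrow-\infty\qquad\mbox{as }H\to H_\ga .
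\]
Hence $k>0$ for $H_\ga-\varepsilon\leq H<H_\ga$, with $\varepsilon>0$ independent of $t$. By compactness, the set of $t$ for which the theorem holds is open. It is also closed. Indeed, at a limit value of $t$ we have $k\geq0$ for $H>H_*$. A zero there would be an interior minimum, which contradicts $\M k<0$, and $k>0$ at $H=H_*$ by Step 1. By Step 2 this set contains $0$, so it contains $1$.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{s5}
Conditions (H2) and (H3) follow from an inequality which does not involve $F$.

\begin{lemm}\label{loc}
Let $f$ be smooth on $(0,\infty)$, with $f(0+)=0$ and $f'>0$. Let $b=f/f'$, and suppose that $b(0+)=0$ and $b'=\omega^2$, where $0<\omega\leq1$. If
\begin{equation}\label{om}
0\leq b\,(1/\omega)'\leq1-\omega,
\end{equation}
then (H2) and (H3) hold.
\end{lemm}
\begin{proof}
Let $y=g/b=1-g'$. A dot denotes $b\,d/ds$, that is, differentiation with respect to $\log f$. Then
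\begin{equation}\label{y}
\dot y=1-(1+\omega^2)y .
\end{equation}
By \eqref{om}, $\omega$ is nonincreasing. Since $g\leq s$ and $b\geq s\omega^2$, the function $y$ stays bounded as $\log f\to-\infty$. Viewing $y$ and $\omega$ as functions of $\ell=\log f$, we therefore have
\[
y(\ell)=\int_0^\infty\exp\Big(-\int_0^t\big(1+\omega^2(\ell-t')\big)\,dt'\Big)dt .
\]
So $y$ is nondecreasing, which is (H2).

Next, $\big(\log(f/\sqrt F)\big)''=(1-y-2\omega^2y^2)/(2g^2)$. So (H3) means that $y\geq z$, where $z\in[\frac12,1)$ is the positive root of $2\omega^2z^2+z=1$. We differentiate this relation, and use \eqref{om} and the identity $1-\omega^2=(2z-1)(1+z)/(2z^2)$. This gives
\[
\dot z\leq\frac{4z^3\omega^3(1-\omega)}{2-z}
=\omega^2z(2z-1)\,\frac{2\omega(1+z)}{(1+\omega)(2-z)} .
\]
The last fraction is at most $1$ if and only if $3\omega z\leq2-z$. This holds, because
\[
(2-z)^2-9\omega^2z^2=(z-\tfrac12)(z+1)\geq0.
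\]
Hence $\dot z\leq\omega^2z(2z-1)=1-(1+\omega^2)z$. By \eqref{y}, $\dot y-\dot z\geq-(1+\omega^2)(y-z)$. As $y-z$ is bounded when $\ell\to-\infty$, we conclude that $y\geq z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $f(s)=s^pe^{s^q}$ with $p\geq1$ and $0<q\leq1$. Put $w=qs^q$ and $K=\sqrt{p+(1-q)w}\geq1$. Then
\[
b=\frac s{p+w},\qquad\omega=\frac K{p+w},\qquad
b\,(1/\omega)'=\frac{qw}{(p+w)K}\Big(1-\frac{(1-q)(p+w)}{2K^2}\Big).
\]
Since $(1-q)(p+w)\leq K^2$, the last expression is nonnegative. It is at most
\[
\frac{qw}{p+w}=1-\frac{K^2}{p+w}\leq1-\omega .
\]
So \eqref{om} holds.

Equation (iii) becomes \eqref{P} with $f(s)=s+s^r$ when $u$ is divided by $\lambda^{1/(r-1)}$. Put $w=s^{r-1}$. For $1<r\leq2$ we have
\[
\omega^2=1-\frac{r(r-1)w(1+w)}{(1+rw)^2}
=\frac{1+r(3-r)w+rw^2}{(1+rw)^2}\geq\Big(\frac{1+w}{1+rw}\Big)^2,
\]
and
\[
b\,(1/\omega)'=\frac{(r-1)(1-\omega^2)}{2\omega^3}\cdot\frac{1+(2-r)w}{(1+rw)^2}\geq0 .
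\]
Since $(1+(2-r)w)(1+rw)\leq(1+w)^2$, the last factor is at most $\omega^3$. As $1-\omega^2\leq2(1-\omega)$, \eqref{om} holds again.

In both cases the regularity assumptions and (H1) are immediate, so Theorem \ref{main} applies. Both nonlinearities have subcritical growth in the sense of the Trudinger-Moser embedding, and they satisfy $\liminf_{s\to\infty}sf(s)/F(s)>2$. The mountain pass theorem \cite{AR} therefore gives a solution whenever $\lambda f'(0)<\lambda_1$. This condition is also necessary, as we saw at the end of Section \ref{s2}.
\end{proof}

\end{document}
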